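\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{theorem}{section}

\begin{document}
\title[A short proof of the Generalized GGR Theorem]{A short proof of the Generalized GGR Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Generalized GGR Theorem of Catoiu and Fejzi\'c gives finite sets of
smoothness conditions under which a function with $n-1$ Peano derivatives at a
point has an $n$-th one. We prove it using Lagrange interpolation and one
telescoping series. The proof is self-contained, has no induction on the order,
and does not split differences into even and odd parts. The same series yields
the GGR Theorem, its forward variant, and the lemma of Marcinkiewicz and Zygmund
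on which earlier proofs of these two results rest.
\end{abstract}
\maketitle

\noindent
Let $f$ be a real function defined near a point $c$. A \emph{difference} of $f$
at $c$ is a finite sum
\[
D(h)=\sum_b a_bf(c+bh),
\]
and its \emph{nodes} are the real numbers $b$ with $a_b\neq0$. It has
\emph{order at least $n$} if $\sum_b a_bp(b)=0$ for all polynomials $p$ of degree
less than $n$. The function $f$ is \emph{$n$ times Peano differentiable} at $c$
if $f(c+h)=p(h)+o(h^n)$ for a polynomial $p$ of degree at most $n$ with
$p(0)=f(c)$. All limits as $h\to0$ are two-sided and finite.

\medskip
Our purpose is to give a short proof of the following result of Catoiu and
Fejzi\'c \cite[Theorem~0.1]{CF}.

\begin{theorem}[The Generalized GGR Theorem]\label{T}
Let $n\geq2$ and $m=\lfloor n/2\rfloor$, and let $f$ be $n-1$ times Peano
differentiable at $c$. For each integer $k$ with $n-m\leq k\leq 2m$, let $D_k(h)$
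be a difference of $f$ at $c$, of order at least $n$, that has $k$ as a node and
has its other nodes in $\{-m,-m+1,\ldots,k-1\}$. If all the limits
$\lim_{h\to0}D_k(h)/h^n$ exist, then $f$ is $n$ times Peano differentiable at~$c$.
\end{theorem}

The range of $k$ is $\frac{n+1}2\leq k\leq n-1$ for odd $n$ and
$\frac n2\leq k\leq n$ for even $n$; these are the two cases listed in \cite{CF}.
The model for the $D_k$ is the family of shifted $n$-th Riemann differences
\[
\Delta_k(h)=\sum_{i=0}^n(-1)^i\binom ni f(c+(k-i)h),
\]
indexed here by the largest node. Ginchev, Guerraggio, and Rocca conjectured that
the conclusion holds whenever $f$ is $n-1$ times Peano differentiable at $c$ and
$\Delta_k(h)/h^n$ has a limit for $k=1,\ldots,n$. This was checked for $n\leq8$
in \cite{GGR,GR} and proved for all $n$ by Ash and Catoiu \cite{AC}. It is now
called the GGR Theorem, and it follows from Theorem~\ref{T} with $D_k=\Delta_k$.

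\subsection*{The idea of the proof}
After a translation and the subtraction of a polynomial of degree less than $n$,
a function that is $n-1$ times Peano differentiable at $c$ satisfies%
\footnote{In Theorem~\ref{T}, $f(0)=0$ holds even if $p(0)=f(c)$ is left out of
the definition of Peano differentiability. Indeed, $D_{n-m}$ has at least $n+1$
nodes, all in $\{-m,\ldots,n-m\}$, so $0$ is one of them, and
$a_0f(0)=\lim_{h\to0}D_{n-m}(h)=0$.}
\begin{equation}\label{norm}
c=0,\qquad f(0)=0,\qquad f(h)=o(h^{n-1}).
\end{equation}
These operations do not change differences of order at least $n$, and what has
to be shown is that $f(h)/h^n$ has a limit.

We interpolate $f$ at $n$ points of the lattice $h\mathbb Z$ nearest to the
origin. The differences $D_k(\pm h)$ control the interpolation errors at the
lattice points up to twice as far out. These errors determine how the
interpolating polynomial changes between the scales $h$ and $2h$, and adding the
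changes over the scales $h,h/2,h/4,\ldots$ recovers $f(h)$.

\begin{example}
Let $n=3$ and assume \eqref{norm}. Up to a scalar, the only difference in
Theorem~\ref{T} is $\Delta_2(h)=f(2h)-3f(h)+3f(0)-f(-h)$. Interpolation at
$0,h,-h$ leads, by \eqref{series} below, to
\[
f(h)=\sum_{r=1}^\infty\left[\binom{2^{r-1}+1}{2}\Delta_2\Big(\frac h{2^r}\Big)
+\binom{2^{r-1}}{2}\Delta_2\Big(-\frac h{2^r}\Big)\right].
\]
If $\Delta_2(h)/h^3$ has a limit, the $r$-th term is $O(2^{-r}|h|^3)$. We can
therefore divide by $h^3$ and pass to the limit term by term.
\end{example}

\subsection*{Earlier work}
The proof of Theorem~\ref{T} in \cite{CF} separates the even and odd parts of the
$D_k$ and runs a descending induction on the order for each part. The inductive
steps use an elimination of nodes, a non-vanishing lemma for the moments of
symmetric differences, and a dyadic summation lemma.

The shortest earlier proof of the GGR Theorem that we know is due to Ash, Catoiu,
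and Fejzi\'c \cite{ACF1}. It quotes the lemma of Marcinkiewicz and Zygmund
\cite[Lemma~1]{MZ}, which is Corollary~\ref{C}(iii) below. It then shows that the
difference in that lemma lies in the span of the dilates of the $\Delta_k$, by an
induction on $n$ with Laurent polynomials that has one case for each parity.
Preceded by an elimination of nodes, this argument also gives Theorem~\ref{T}.
The proof below keeps the elimination, but replaces both the induction on $n$ and
the quoted lemma by Lemma~\ref{L}, which is proved in full. For recent work on
when a single difference suffices, see Fejzi\'c and Freiling \cite{FF}.

The ingredients are not new. Solving for the outermost node, one difference at a
time, is taken from \cite[Section~2]{CF}. Dyadic summation of differences goes
back to Marchaud \cite{M}, and it appears in \cite{MZ} and
\cite[Theorem~1.1]{CF}. The control of interpolation errors by differences is
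familiar from Whitney \cite{W}, and the comparison of approximating polynomials
at consecutive scales from Campanato \cite{Ca}. Brudnyi and Gopengauz \cite{BG}
use local polynomial approximation to obtain pointwise differentiability from
differences in the $L_p$ setting. Our contribution is the observation that the
conditions in Theorem~\ref{T} control the right side of identity \eqref{step}
below, so that all orders less than $n$ can be handled at once.

\section{The interpolation lemma}\label{S1}

Fix a set $J$ of $n$ real numbers with $1\in J$. For $j\in J$, let $\ell_j$ be
the polynomial of degree less than $n$ that equals $1$ at $j$ and $0$ on the rest
of $J$. Define
\[
P_h(x)=\sum_{j\in J}f(jh)\,\ell_j(x)
\qquad\text{and}\qquad
E_b(h)=f(bh)-P_h(b).
\]
Thus $P_h$ interpolates $x\mapsto f(xh)$ on $J$, and $E_b(h)$ is the error at the
point $b$. In particular, $E_b=0$ for $b\in J$, and $P_h(1)=f(h)$.

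\begin{lemma}\label{L}
Assume \eqref{norm}. If $\lim_{h\to0}E_{2j}(h)/h^n$ exists for each $j\in J$,
then $\lim_{h\to0}f(h)/h^n$ exists.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{step}
P_{2h}(x)-P_h(2x)=\sum_{j\in J}\ell_j(x)\,E_{2j}(h),
\end{equation}
because both sides are polynomials in $x$ of degree less than $n$ with the value
$f(2jh)-P_h(2j)$ at each $j\in J$. Fix a small $h\neq0$ and put $h_r=h/2^r$.
Write \eqref{step} with $(h_r,2^{r-1})$ in place of $(h,x)$, and add over
$r=1,\ldots,N$. The left sides telescope, so
\[
f(h)-P_{h_N}(2^N)=\sum_{r=1}^N\sum_{j\in J}\ell_j(2^{r-1})\,E_{2j}(h_r).
\]
Choose $C$ such that $|\ell_j(x)|\leq Cx^{n-1}$ for all $x\geq1$ and $j\in J$.
By \eqref{norm},
\[
|P_{h_N}(2^N)|\leq C\sum_{j\in J}2^{N(n-1)}\,|f(jh/2^N)|\longrightarrow0
\qquad\text{as }N\to\infty.
\]
Hence
\begin{equation}\label{series}
\frac{f(h)}{h^n}=\sum_{r=1}^\infty\sum_{j\in J}
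\frac{\ell_j(2^{r-1})}{2^{rn}}\cdot\frac{E_{2j}(h_r)}{h_r^{\,n}}.
\end{equation}
In each term, the first factor has absolute value at most $C2^{-r}$. By
hypothesis, the second factor has a limit as $h\to0$. Since $0<|h_r|<|h|$, it is
also bounded, independently of $r$ and $j$, on some set $0<|h|<\delta$. The series
thus converges uniformly on this set, and we may let $h\to0$ term by term.
\end{proof}

\section{The proof of the Generalized GGR Theorem}\label{S2}

A difference $D(h)=\sum_ba_bf(bh)$ of order at least $n$ has
$\sum_ba_bP_h(b)=0$, so
\begin{equation}\label{DE}
D(h)=\sum_ba_bE_b(h).
\end{equation}
Applied to the differences $D_k(\pm h)$, this gives a triangular system for the
errors.

\begin{proof}[Proof of Theorem~\ref{T}]
We may assume \eqref{norm}. Let $J$ consist of the first $n$ entries of the list
\[
0,\ 1,\ -1,\ 2,\ -2,\ \ldots,\ 2m,\ -2m,
\]
that is, $J=\{m-n+1,\ldots,m\}$. Then $1\in J$, and $2j$ is in the list for every
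$j\in J$. By Lemma~\ref{L}, it suffices to show that $E_b(h)/h^n$ has a limit for
every $b$ in the list. We do so by induction along the list, starting from
$E_b=0$ for $b\in J$.

Each entry $b\notin J$ is a node of one of the differences $D_k(\pm h)$ whose
other nodes all precede $b$. Indeed, if $b=\pm k$ with $m<k\leq2m$, take
$D_k(\pm h)$, whose other nodes have absolute value less than $k$. The only other
possibility is that $n=2m$ and $b=-m$; then take $D_m(-h)$, whose other nodes lie
in $J$. By \eqref{DE}, $E_b(h)$ is a linear combination of this difference and of
errors at earlier entries. Each of these, divided by $h^n$, has a limit, and
therefore so does $E_b(h)/h^n$.
\end{proof}

The three known results below now follow at once. Part (i) contains the GGR
Theorem, part (ii) is its forward variant from \cite{ACF2}, and part (iii) is the
lemma of Marcinkiewicz and Zygmund \cite{MZ}.

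\begin{corollary}\label{C}
Let $n\geq2$, and let $f$ be $n-1$ times Peano differentiable at $c$. Each of the
following conditions implies that $f$ is $n$ times Peano differentiable at $c$:
\begin{enumerate}
\item[(i)] $\lim_{h\to0}\Delta_k(h)/h^n$ exists for
$k=\lceil n/2\rceil,\ldots,2\lfloor n/2\rfloor$;
\item[(ii)] $\lim_{h\to0}\Delta_k(h)/h^n$ exists for $k=n,\ldots,2n-2$;
\item[(iii)] $\lim_{h\to0}D(h)/h^n$ exists, where $D(h)$ is a difference of order
at least $n$ with nodes $0,1,2,4,\ldots,2^{n-1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is Theorem~\ref{T} with $D_k=\Delta_k$. For the other two parts, assume
\eqref{norm}. In (ii), take $J=\{0,1,\ldots,n-1\}$. Applying \eqref{DE} to
$\Delta_k$ for $k=n,\ldots,2n-2$ in turn shows that each $E_k(h)/h^n$ has a limit.
In (iii), let $J$ consist of the nodes other than $2^{n-1}$. Then $2^{n-1}$ is
the only point of $2J$ outside $J$, and by \eqref{DE} the error there is a scalar
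multiple of $D(h)$. In both cases Lemma~\ref{L} applies.
\end{proof}

\end{document}
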